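\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\e{\varepsilon}
\def\Ker{\mathcal{K}}
\def\Non{\mathcal{N}}
\def\Poh{\mathcal{P}}
\def\m{\mathfrak{m}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Rates of convergence for Palais-Smale sequences of the fractional CR Yamabe functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small Guidi, Maalaoui and Martino proved that a Palais-Smale sequence of the fractional CR Yamabe functional is a finite sum of solutions, up to an error $o(1)$. We bound this error by a power of the gradient. For non-negative sequences we do so at every order and level, with optimal bounds for the energy and the scales, and with the optimal modulus for the remainder when the bubbles are standard. For arbitrary sequences we do so up to any prescribed level, provided the order is close enough to the homogeneous dimension. The main step is that the least energy of a sign-changing solution, counted in bubbles, diverges in this limit. Finally we show, for every order, that no exponent works at all levels.}

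\section{Introduction and statement of the results}

Fix $N\geq1$, put $Q=2N+2$ and let $0<2k<Q$. On the standard CR sphere $S=S^{2N+1}$ we study the functional
\begin{equation}
E(u)=\frac12\int_S uAu-\frac1{p+1}\int_S|u|^{p+1},\qquad u\in H^k(S),\qquad p=\frac{Q+2k}{Q-2k},
\end{equation}
where $A=\mathcal A_{2k}$ is the intertwining operator of order $2k$, normalized as in Section 2. By a \emph{solution} we mean a critical point of $E$, that is, a function satisfying
\begin{equation}
Au=|u|^{p-1}u,\qquad u\in H^k(S).
\end{equation}
The CR automorphisms act on $H^k(S)$ through a group $\mathcal G$ of isometries preserving $E$. The images of the constants $\pm1$ are the \emph{standard bubbles}. By Frank and Lieb \cite{FL}, they are the non-zero solutions of least energy, and we call this energy $C_E$.

Write $\Gamma(u)=\|dE(u)\|_{H^{-k}}$ and let $u_n$ be a Palais-Smale (PS) sequence at level $c$, so that $E(u_n)\to c$ and $\Gamma_n=\Gamma(u_n)\to0$. Guidi, Maalaoui and Martino \cite[Theorem 1.1]{GMM} extended the theorem of Struwe \cite{St} to this setting. In invariant form, their result says that along a subsequence
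\begin{equation}\label{dec}
u_n=\sum_{i=1}^\nu T_i^nV_i+o(1)\ \text{ in }H^k(S),\qquad c=\sum_{i=1}^\nu E(V_i),\qquad \e_n\to0 .
\end{equation}
Here $T_i^n\in\mathcal G$, the \emph{profiles} $V_i$ are non-zero solutions, and $\e_n$ is the largest interaction between two terms, defined in Section 2. For a non-zero weak limit and one bubble of radius $R_n$, it is comparable to $R_n^{(Q-2k)/2}$. Our aim is to estimate the errors in \eqref{dec} by $\Gamma_n$. For small $t\ge0$ let
\[
\omega(t)=t\quad\text{if }Q<6k,\qquad \omega(t)=t|\log t|^{1/2}\quad\text{if }Q=6k,\qquad \omega(t)=t^{p/2}\quad\text{if }Q>6k.
\]

\begin{theorem}\label{T1}
Let $0<2k<Q$ and let $u_n$ be a (PS) sequence satisfying \eqref{dec}. Assume that $u_n\geq0$, or that $c\leq 2C_E$. Then there are $\theta\in(0,1]$ and solutions $V_i^n\to V_i$, with $E(V_i^n)=E(V_i)$, such that
\begin{itemize}
\item[i)] $u_n=\sum_iT_i^nV_i^n+O\big(\omega(\Gamma_n)+\Gamma_n^\theta\big)$ in $H^k(S)$;
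\item[ii)] $E(u_n)=c+O(\Gamma_n)$;
\item[iii)] $\e_n=O(\Gamma_n)$.
\end{itemize}
If the $V_i$ are standard bubbles, so are the $V_i^n$, and the error in i) is $O(\omega(\Gamma_n))$. This last bound, ii) and iii) are optimal.
\end{theorem}

\noindent
For positive bubbles in Euclidean space, estimates of this kind are due to Ciraolo, Figalli and Maggi \cite{CFM}, Figalli and Glaudo \cite{FG}, Deng, Sun and Wei \cite{DSW} and, for all orders, Chen, Kim and Wei \cite{CKW}. The modulus $\omega$ comes from these works. The closest result for $E$ is that of Chen, Fan and Liao \cite{CFL}, who proved i) and iii) for non-negative sequences when $k=1$. In that case positive profiles are standard by Jerison and Lee \cite{JL}. For other orders we know only of the analysis near a single bubble in \cite{LRSZ}. Theorem \ref{T1} needs neither a classification nor the non-degeneracy of the profiles.

Without a sign assumption, the profiles may be any of the many sign-changing solutions, and interactions may cancel. In the Riemannian case, the question of a quantitative theory for such sequences was raised by Premoselli \cite{Pr}. To state our second result, set
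\[
\mathcal D(u)=\inf\Big\{\Big\|u-\sum_jW_j\Big\|_{H^k}+\Big|E(u)-\sum_jE(W_j)\Big|\Big\},
\]
where the infimum is over all finite families of solutions $W_j$. By \eqref{dec}, $\mathcal D(u_n)\to0$ along (PS) sequences.

\begin{theorem}\label{T2}
For every $N\geq1$ and $\Lambda\geq1$ there is $k_0<Q/2$ such that, for $k_0<k<Q/2$:
\begin{itemize}
\item[i)] no solution with energy at most $\Lambda C_E$ changes sign;
\item[ii)] there are $C,\theta>0$ such that $\mathcal D(u)\leq C\,\Gamma(u)^\theta$ for \emph{every} $u\in H^k(S)$ with $E(u)\leq\Lambda C_E$ and $\Gamma(u)\leq1$;
\item[iii)] only finitely many levels $c\le \Lambda C_E$ carry a (PS) sequence.
\end{itemize}
\end{theorem}

\noindent
The elementary lower bound for the energy of a sign-changing solution is $2C_E$. For Euclidean equations, Weth \cite{We} improved it by a positive amount. Part i) shows that here the factor $2$ can be replaced by one that diverges as $2k\to Q$.

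The natural hope would be for an exponent depending only on $N$ and $k$, as for positive standard bubbles. This is false at every order, even if the solutions in the decomposition may vary with $n$.

\begin{theorem}\label{T3}
Let $0<2k<Q$, $\beta=1+\frac{k}{2Q(k+1)}$ and $m\geq1$. There is a (PS) sequence $u_n$ at level $\frac13(4^{m+1}-1)C_E$ with the following property. If $(W_j^n)_j$ are finite families of solutions for which
\[
\Big\|u_n-\sum_jW^n_j\Big\|_{H^k}\qquad\text{and}\qquad\Big|E(u_n)-\sum_jE(W^n_j)\Big|
\]
tend to zero, then for large $n$ both quantities are larger than $\Gamma_n^{\beta^{-m}}$.
\end{theorem}

\noindent
In particular, the best exponent in Theorem \ref{T2} decays at least like a negative power of $\Lambda$. One statement is left open: a power rate, with exponent depending on the level, for all sign-changing sequences and all $k$. Remark \ref{crit} gives what our proof yields in that generality. The number $k_0$ comes from a compactness argument and is not explicit.

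The estimates of Theorem \ref{T1} are proved in Section 3 and Theorem \ref{T2} in Section 4. Section 5 contains the examples.

\section{Definitions and notation}

Functions are real valued. Integrals and the norms $\|\cdot\|_q$ refer to the rotation invariant probability measure $\mu$ on $S\subset\C^{N+1}$. We usually omit the index $n$, and we pass to subsequences freely in arguments by contradiction. Put
\[
\alpha=\tfrac Q2-k,\qquad f(t)=|t|^{p-1}t,\qquad \varrho(\zeta,\eta)=|1-\zeta\cdot\bar\eta|^{1/2},\qquad K=\varrho^{-2\alpha},\qquad\sigma=\tfrac{k}{Q(k+1)} .
\]
Then $(p+1)\alpha=Q$ and $(p-1)\alpha=2k$. The function $\varrho$ is a distance, and its balls satisfy $\mu(B_r(\zeta))\simeq r^Q$ for $r\leq2$.

The operator $A$ acts on the spherical harmonics of bidegree $(j,l)$ as multiplication by $\lambda_j\lambda_l$, where $\lambda_0=1$ and $\lambda_{j+1}/\lambda_j=(Q+2k+4j)/(Q-2k+4j)$. Compared with \cite{GMM}, this normalization only multiplies $u$ and $E$ by constants. We have $A1=1$, and $\ker(A-p)$ consists of the real linear functions. The inverse $G=A^{-1}$ has kernel $c_0K$, where $c_0^{-1}=\int K(\zeta,\cdot)$; see \cite{BFM,FL}. The norms of $H^k$ and $H^{-k}$ are given by $\|u\|^2=\int uAu$ and $\|g\|_*^2=\int gGg$, and the inequalities of \cite{FL} read
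\begin{equation}\label{sob}
\|u\|_{p+1}\leq\|u\|,\qquad \|g\|_*\leq\|g\|_{(p+1)/p}.
\end{equation}
Thus $C_E=k/Q$, and $dE(u)=Au-f(u)$ is Lipschitz on bounded sets.

Solutions are Lipschitz functions (see the Appendix). Those of constant sign are bounded away from zero, since $K\geq2^{-\alpha}$. If a solution $u$ changes sign, then
\[
\int u_\pm^{p+1}<\int u_\pm^pG(u_\pm^p)\leq\Big(\int u_\pm^{p+1}\Big)^{2p/(p+1)},
\]
so that $E(u)=C_E\int|u|^{p+1}>2C_E$.

The CR automorphisms of $S$ are the boundary values of the automorphisms of the unit ball, for which we refer to \cite{Ru}. They preserve the distance $d$ defined by $d(0,a)=\operatorname{artanh}|a|$ and
\begin{equation}\label{cosh}
\cosh d(a,b)=\cosh d(0,a)\,\cosh d(0,b)\,|1-a\cdot\bar b| .
\end{equation}
Since $|1-z|\leq2|1-tz|$ for $|z|\leq1$ and $0\leq t\leq1$, this gives
\begin{equation}\label{angle}
\Big|\frac a{|a|}-\frac b{|b|}\Big|^2\leq16\,e^{d(a,b)-d(0,a)-d(0,b)} .
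\end{equation}
An automorphism $\tau$ with $\tau(a)=0$ has Jacobian $U_a^{p+1}$ on $S$, where
\begin{equation}\label{cov}
U_a(\zeta)=\Big(\frac{\sqrt{1-|a|^2}}{|1-\zeta\cdot\bar a|}\Big)^{\alpha},\qquad\text{and}\qquad K(\tau\zeta,\tau\eta)\,U_a(\zeta)U_a(\eta)=K(\zeta,\eta).
\end{equation}
The group $\mathcal G$ consists of the maps $Tu=U_a\,u\circ\tau$, and we call $a$ the \emph{centre} of $T$. With $T'g=U_a^p\,g\circ\tau$ we have $AT=T'A$ and $f(Tu)=T'f(u)$. Moreover
\begin{equation}\label{Ub}
U_a\leq4^\alpha e^{-\alpha d(0,a)}K(\cdot,a/|a|),\qquad \int U_a^p=\int U_a\lesssim e^{-\alpha d(0,a)} .
\end{equation}
Suppose that the centres $a_n$ of $T_n$ tend to $x\in S$, and that $v_n\to V$ in $C(S)$. By \eqref{cov}, a subsequence of $\tau_n$ converges on $S\setminus\{x\}$ to a constant $\eta$. By \eqref{Ub} and uniform integrability,
\begin{equation}\label{far}
e^{\alpha d(0,a_n)}\,T_nv_n\to2^\alpha V(\eta)K(\cdot,x)\quad\text{in }L^1 .
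\end{equation}

Given $T_1,\dots,T_\nu$ with distinct centres $a_i$, we put, for $i\neq j$,
\[
d_{ij}=d(a_i,a_j),\qquad\e_{ij}=e^{-\alpha d_{ij}},\qquad\bar\e_i=\max_{j\neq i}\e_{ij},\qquad\e=\max_i\bar\e_i ,
\]
with $\e=0$ if $\nu\le1$. To work \emph{in frame $i$} is to apply $T_i^{-1}$, which moves $a_i$ to the origin. In this frame $U_{a_j}$ becomes $U_{ij}=T_i^{-1}T_j1$, and we denote by $e_{ij}\in S$ the direction of $a_j$. The sets $\Omega_i=\{U_{a_i}>U_{a_j}\text{ for all }j\neq i\}$ partition $S$ up to a null set. If $V$ is bounded, then $T_iV-\one_{\Omega_i}T_iV\to0$ in $L^{p+1}$ as $\e\to0$.

For a vector field $X$ on $S$ we write $D_Xu=Xu+\frac{\dv X}{p+1}u$. The generators of $\mathcal G$ are the $D_X$ with $X$ an infinitesimal automorphism. Examples are the rotations and the \emph{dilation field} $X^x(\zeta)=x-(\zeta\cdot\bar x)\zeta$, which vanishes at $\pm x$ and has non-zero divergence at $x$.

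\begin{remark}
In \cite{GMM} the bubbles are written on the Heisenberg group and multiplied by cut-off functions, and $\e\to0$ is not stated. To obtain \eqref{dec}, remove the cut-offs, at a cost $o(1)$ in $L^{p+1}$. Merge the terms whose centres stay at bounded distance into one term $T^nV$. Here $V$ is the weak limit of $(T^n)^{-1}u_n$, hence a solution, and we discard it if it is zero. Now $\e\to0$, so $\sum T_i^nV_i$ is a (PS) sequence at level $\sum E(V_i)$. Since $u=Gf(u)+G\,dE(u)$, two (PS) sequences that are close in $L^{p+1}$ are close in $H^k$. Note that $V_i>0$ if $u_n\geq0$.
\end{remark}

\section{Quantitative classification of the Palais-Smale sequences}

We use a finite dimensional reduction, in the tradition of \cite{Ba,DSW}. Each profile receives its own correction, estimated in the supremum norm of its own frame.

Fix non-zero solutions $V_1,\dots,V_\nu$. Let $L_i=A-f'(V_i)$, let $\Ker_i\subset C(S)$ be its finite dimensional kernel, and let $\Pi_i$ be the $L^2$ projection onto $\Ker_i$. We write $L_i^{-1}$ for the inverse on $\Ker_i^\perp$, extended by zero on $\Ker_i$. It is bounded from $H^{-k}$ to $H^k$, from $L^{1/\sigma}$ to $C(S)$, and on $L^1$ (see the Appendix).

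Given $T_i\in\mathcal G$ and $\xi_i\in\Ker_i$, we look for $v_i=V_i+\xi_i+\phi_i$ with $\phi_i\perp\Ker_i$, and for $F_i\in\Ker_i$, such that
\begin{equation}\label{sys}
Av_i=\chi_if(v_i+h_i)-F_i,\qquad h_i=\sum_{j\neq i}T_i^{-1}T_jv_j .
\end{equation}
Here $\chi_i$ is the indicator function of $\{U_{ij}<1\text{ for all }j\neq i\}$, which is $\Omega_i$ seen in frame $i$. Applying $T_i'$ and summing, we find that $w=\sum T_iv_i$ satisfies
\begin{equation}\label{dEw}
dE(w)=-\sum_iT_i'F_i .
\end{equation}
We denote by $v_i^0,F_i^0$ the solution of the same problem for the single profile $V_i$. It depends only on $\xi_i$, and $dE(v_i^0)=-F_i^0$.

\begin{lemma}\label{red}
There is $\delta_*>0$ such that, for $\|\xi_i\|_\infty\leq\delta_*$ and $\e$ small, \eqref{sys} has a unique solution with $\phi_i\in C(S)$ and $\|\phi_i\|_\infty\leq\delta_*$. It depends continuously on the $\xi_i$ and $T_i$. With $\psi_i=v_i-v_i^0$,
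\[
\|\psi_i\|_\infty\lesssim\bar\e_i^{\,\sigma},\qquad\|\psi_i\|_1+|F_i-F_i^0|\lesssim\bar\e_i,\qquad\|\psi_i\|\lesssim\omega(\e),\qquad E(w)=\sum_iE(v_i^0)+O(\e).
\]
\end{lemma}

\begin{proof}
The system is equivalent to $\phi_i=L_i^{-1}R_i$ and $F_i=\Pi_iR_i$, where $R_i=\Non_i(v_i)+P_i$ and
\[
\Non_i(v)=f(v)-f(V_i)-f'(V_i)(v-V_i),\qquad P_i=\chi_if(v_i+h_i)-f(v_i).
\]
The pointwise Lipschitz constant of $\Non_i$ on $\{|v-V_i|\leq2\delta_*\}$ tends to zero with $\delta_*$. Let $m_i=\sum_{j\neq i}\min(1,U_{ij})$. Then $1-\chi_i\leq m_i$ and $\chi_iU_{ij}\leq m_i$, so $|P_i|\lesssim m_i$. For the same reason, changing the $v_j$ by at most $t$ in supremum norm changes $P_i$ by at most $Ct\,m_i^{\min(1,p-1)}$. By \eqref{Ub} and \eqref{om},
\[
\|m_i\|_{1/\sigma}\lesssim\bar\e_i^{\,\sigma},\qquad\|m_i\|_1\lesssim\bar\e_i,\qquad\|m_i\|_*\lesssim\omega(\e).
\]
So, for $\delta_*$ and then $\e$ small, the map $(\phi_i)\mapsto(L_i^{-1}R_i)$ sends the ball of radius $\delta_*$ to itself and is a contraction with constant $\frac12$. For fixed $\phi$, the $R_i\in L^{1/\sigma}$ depend continuously on the parameters. Hence so does the fixed point.

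Next, $\psi_i$ and $F_i-F_i^0$ are the images of $\Non_i(v_i)-\Non_i(v_i^0)+P_i$ under $L_i^{-1}$ and $\Pi_i$. We apply the three bounds for $L_i^{-1}$ and absorb the terms with $\Non_i$. Since $K>0$, we have $\|P_i\|_*\lesssim\|m_i\|_*$. This proves the first three estimates. Finally,
\begin{equation}\label{en}
\|w\|^2=\sum_i\int(v_i+h_i)Av_i,\qquad\int|w|^{p+1}=\sum_i\int\chi_i|v_i+h_i|^{p+1}.
\end{equation}
The functions $Av_i$ and $Av_i^0$ are bounded, while $\psi_i$, $h_i$ and $1-\chi_i$ are $O(\e)$ in $L^1$. The energy estimate follows.
\end{proof}

\begin{lemma}\label{comp}
Let $u_n$ be any (PS) sequence satisfying \eqref{dec}. There are $\xi_i^n\to0$ such that the corresponding $w_n$ and $F_i^n$ satisfy $\|u_n-w_n\|+\sum_i|F_i^n|\lesssim\Gamma_n$.
\end{lemma}

\begin{proof}
We have $\Pi_iT_i^{-1}(u-w)=-\xi_i+o(1)$, uniformly in $\xi$. By Brouwer's theorem we can choose $\xi\to0$ so that all these projections vanish. Then $z=u-w$ tends to zero in $H^k$, and
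\begin{equation}\label{lin}
Az-bz=dE(u)+\sum_iT_i'F_i,\qquad b=\int_0^1f'(w+tz)\,dt .
\end{equation}
Both $u$ and $w$ equal $\sum\one_{\Omega_i}T_iV_i+o(1)$ in $L^{p+1}$. Hence $b=\sum f'(T_iV_i)+o(1)$ in $L^{(p+1)/(p-1)}$.

Suppose that $\Gamma=o(\|z\|+\sum|F_i|)$, and divide \eqref{lin} by $\|z\|+\sum|F_i|$, keeping the same names. Let $z_i$ be the weak limit of $T_i^{-1}z$. In frame $i$, the terms with index $j\neq i$ tend to zero as distributions, because $U_{ij}\to0$ in $L^q$ for $q<p+1$. Therefore $L_iz_i=\lim F_i$. The left side is orthogonal to $\Ker_i$ and the right side belongs to it, so both vanish. Since $\Pi_iz_i=0$, we get $z_i=0$.

The embedding $H^k\subset L^2$ is compact, so $\int f'(T_iV_i)z^2=\int f'(V_i)(T_i^{-1}z)^2\to0$. Testing \eqref{lin} with $z$ now gives $\|z\|\to0$. This contradicts $\|z\|+\sum|F_i|=1$.
\end{proof}

\noindent
To replace the $v_i^0$ by exact solutions we follow the method of Simon \cite{Si}. See \cite{JXZ} for inequalities of \L ojasiewicz type near Euclidean bubbles.

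\begin{lemma}\label{loj}
Suppose that each $V_i$ in \eqref{dec} has constant sign. There are $\theta\in(0,1]$ and solutions $V_i^n\to V_i$, with $E(V_i^n)=E(V_i)$, such that
\[
\Big\|u_n-\sum_iT_i^nV_i^n\Big\|\lesssim\omega(\e_n)+(\Gamma_n+\e_n)^\theta,\qquad|E(u_n)-c|\lesssim\Gamma_n+\e_n .
\]
If the $V_i$ are standard bubbles, so are the $V_i^n$, and one can take $\theta=1$.
\end{lemma}

\begin{proof}
The two previous lemmas give
\[
\Big\|u-\sum T_iv_i^0\Big\|\lesssim\Gamma+\omega(\e),\qquad\Big|E(u)-\sum E(v_i^0)\Big|+\sum|F_i^0|\lesssim\Gamma+\e .
\]
The function $f$ is analytic near the range of $V_i$. By the implicit function theorem, $\xi\mapsto v_i^0(\xi)$ is analytic near $0$ with values in $C(S)$, and by its equation also with values in $H^k$. So $\xi\mapsto E(v_i^0(\xi))$ is analytic on a neighbourhood of $0$ in $\Ker_i$, and its gradient is $-F_i^0$. By \eqref{L}, we have $|E(v_i^0)-E(V_i)|\lesssim|F_i^0|$, and $F_i^0$ has a zero $\xi_i'$ with $|\xi_i-\xi_i'|\lesssim|F_i^0(\xi_i)|^\theta$. We take $V_i^n=v_i^0(\xi_i')$.

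If $V_i$ is standard, we may assume $V_i=\pm1$. The map $a\mapsto\Pi_i(U_a-1)$ is a local diffeomorphism at $0$. By uniqueness, $v_i^0(\xi)$ is then a standard bubble for all small $\xi$, and we take $\xi_i'=\xi_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Either all the $V_i$ are positive, or $\nu\leq2$ and each has constant sign. By Lemma \ref{loj} it is enough to prove iii). Suppose that $\nu\geq2$ and $\Gamma=o(\e)$. We may assume that $\e_{ij}/\e\to t_{ij}\in[0,1]$ and $e_{ij}\to x_{ij}$.

Let $X$ be an infinitesimal automorphism. The functions $v_i^0$ and $Av_i^0$ are uniformly Lipschitz (see the Appendix), so $D_Xv_i^0\rightharpoonup D_XV_i$ in $L^2$. The invariance of $E$ gives $\int F_i^0D_Xv_i^0=0$ and $D_XV_i\in\Ker_i$.

Since $v_i$ and $v_i^0$ tend to $V_i$ uniformly, $\Non_i(v_i)-\Non_i(v_i^0)=o(\e)$ in $L^1$. Also $P_i=f'(V_i)h_i+o(\e)$ in $L^1$. Indeed, the difference is at most $\sum_jU_{ij}$ times a bounded function that tends to zero in measure, and the $U_{ij}/\e$ are uniformly integrable. Using $F_i=o(\e)$ and $F_i-F_i^0=O(\e)$, we obtain
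\[
o(\e)=\int(F_i-F_i^0)D_Xv_i^0=\int f'(V_i)h_i\,D_XV_i+o(\e)=\int h_i\,A(D_XV_i)+o(\e).
\]
We divide by $\e$ and use \eqref{far}. For some points $\eta_{ij}$ this yields
\begin{equation}\label{force0}
\sum_{j\neq i}t_{ij}\,V_j(\eta_{ij})\,(D_XV_i)(x_{ij})=0 .
\end{equation}

Among the indices that occur in some non-zero $t_{jl}$, choose $o$ and $i$ with $d_{oi}$ maximal. If $t_{ij}>0$, then $d(a_o,a_j)\leq d_{oi}$, and \eqref{angle} in frame $i$ gives $|e_{ij}-e_{io}|^2\leq16e^{-d_{ij}}\to0$. So all the points $x_{ij}$ with $t_{ij}>0$ equal $x=x_{io}$. For $X=X^x$, the number $(D_XV_i)(x)$ is a non-zero multiple of $V_i(x)\neq0$. Hence \eqref{force0} reduces to $\sum_jt_{ij}V_j(\eta_{ij})=0$. This is impossible, since some $t_{ij}$ is positive and all the $V_j$ with $j\neq i$ have the same strict sign. Optimality is shown in Lemma \ref{opt}.
\end{proof}

\section{Palais-Smale sequences of arbitrary sign}

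Our tool here is a Pohozaev identity for \emph{contact fields}, the smooth vector fields whose flow preserves the complex tangent spaces of $S$. Such a field is locally determined by its pairing with the contact form, and this pairing can be any smooth function. So an infinitesimal automorphism can be cut off within the class of contact fields. For a contact field $X$ and a signed measure $g$, set
\[
b_X(\zeta,\eta)=\frac{\dv X(\zeta)+\dv X(\eta)}Q-(X_\zeta+X_\eta)\log|1-\zeta\cdot\bar\eta|,\qquad\Poh_X(g)=\iint_{\zeta\neq\eta}b_XK\,dg\,dg .
\]
If $\Psi_t$ is the flow of $X$ and $J_t$ its Jacobian, then $\alpha b_X$ is the logarithmic derivative at $t=0$ of
\[
K_t(\zeta,\eta)=\big(J_t(\zeta)J_t(\eta)\big)^{1/(p+1)}K(\Psi_t\zeta,\Psi_t\eta).
\]
By \eqref{cov}, $b_X=0$ for infinitesimal automorphisms, and $b_{\tau_*X}(\tau\zeta,\tau\eta)=b_X(\zeta,\eta)$ for automorphisms $\tau$. Note that $b_X$ does not depend on $k$.

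\begin{lemma}\label{poh}
The function $b_X$ is bounded. If $w$ is bounded and $g=Aw=f(w)+h$ with $h$ Lipschitz, then $|\Poh_X(g)|\leq C\|h\|_{\rm Lip}\|w\|_1$, where $C=C(X,k)$.
\end{lemma}

\begin{proof}
The smooth function $\frac{d}{dt}|_{t=0}\Psi_t\zeta\cdot\overline{\Psi_t\eta}$ vanishes on the diagonal. So do its derivatives in $\eta$ along complex tangent vectors, because $X$ is a contact field. It is therefore $O(|\zeta-\eta|^2+|\operatorname{Im}\zeta\cdot\bar\eta|)=O(|1-\zeta\cdot\bar\eta|)$, and $b_X$ is bounded.

By the Appendix, $w$ and $g$ are Lipschitz. Define $g_t$ by $\int\varphi g_t=\int J_t^{1/(p+1)}(\varphi\circ\Psi_t)\,g$. Differentiating $\int g_tGg_t=c_0\iint K_t\,g\,g$ at $t=0$ gives $2\int gD_Xw=c_0\alpha\Poh_X(g)$. Now $(p+1)f(w)D_Xw=\dv(|w|^{p+1}X)$ has integral zero, and in $\int hD_Xw$ we integrate by parts.
\end{proof}

\noindent
Consider a measure $\gamma=\sum q_i\delta_{x_i}$ with finitely many atoms, at least two, where the $x_i$ are distinct and $q_i\neq0$. With $H_i=\sum_{j\neq i}q_jK(\cdot,x_j)$ we have
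\begin{equation}\label{atoms}
\alpha\Poh_X(\gamma)=2\sum_iq_i\,(D_XH_i)(x_i).
\end{equation}
We call $\gamma$ \emph{balanced} if each $H_i$ vanishes at $x_i$ together with its differential. A balanced measure has at least two atoms of each sign. The Euclidean form of this degeneracy appears in Bahri and Xu \cite{BX} and in Kim and Merle \cite{KM}.

\begin{lemma}\label{bal}
Let $\nu\geq2$ and let each $V_i$ have constant sign. Consider a sequence of solutions of \eqref{sys} with $\xi\to0$, $\e\to0$ and $F_i=O(\e^M)$ for all $i$ and $M$. Then, along a subsequence, there are a set of indices $I$ and a balanced measure $\sum_{i\in I}q_i\delta_{x_i}$ such that $q_i$ has the sign of $V_i$ and $\e_{ij}\simeq\e$ for all $i\neq j$ in $I$.
\end{lemma}

\begin{proof}
Let $\ell=d_{12}$ be the least of the $d_{ij}$. We may assume that each ratio $d(a_1,a_j)/\ell$ is bounded or diverges. Delete the indices $j$ for which it diverges. This changes each remaining $P_i$ by at most a constant times the sum of $\min(1,U_{ij})$ over the deleted $j$, which is $O(\e^M)$ in $L^{1/\sigma}$ for every $M$. By the contraction property the hypotheses are preserved. So we may assume that all $d_{ij}=O(\ell)$.

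Move the midpoint of $a_1$ and $a_2$ to the origin. Then $d(0,a_i)\geq\ell/2$ for all $i$, and we may assume
\[
a_i\to x_i\in S,\qquad \e^{-1/2}e^{-\alpha d(0,a_i)}\to t_i\in[0,1],\qquad t_1=t_2=1 .
\]
Let $I=\{i:t_i>0\}$. For $i\neq j$ in $I$ we have $\ell\leq d_{ij}\leq\ell+O(1)$, and $x_i\neq x_j$ by \eqref{cosh}.

Put $g=\e^{-1/2}Aw$. Since $|Aw|\lesssim\sum U_{a_i}^p$, the sequence $g$ is bounded in $L^1$ and tends to zero uniformly away from the points $x_i$. By \eqref{far}, it converges weakly to $\gamma=\sum_{i\in I}q_i\delta_{x_i}$, where $q_i=2^\alpha c_0^{-1}t_iV_i(\eta_i)$ for some $\eta_i$. The right side of \eqref{dEw} has Lipschitz norm at most $e^{C\ell}\sum|F_i|=o(\e)$. Hence $\Poh_X(g)\to0$ for every contact field $X$, by Lemma \ref{poh}.

Fix $i\in I$. Let $X$ equal an infinitesimal automorphism near $x_i$ and vanish near all the points $x_j\neq x_i$. Then $b_XK$ is $O(K)$, is continuous off the diagonal, and vanishes near each $(x_j,x_j)$. It follows that $\Poh_X(\gamma)=\lim\Poh_X(g)=0$, that is, $(D_XH_i)(x_i)=0$. The dilation field gives $H_i(x_i)=0$, and the rotations give $dH_i(x_i)=0$.
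\end{proof}

\noindent
In the next four lemmas the order varies along the sequence, with $\alpha\to0$. Then $p\to\infty$ and $c_0\to1$, and all constants are independent of $\alpha$. We call a sequence of signed measures $g$ \emph{stationary} if the total variations are bounded and each term satisfies $\iint_{\zeta\neq\eta}K\,d|g|\,d|g|<\infty$ and $\Poh_X(g)=0$ for all contact fields $X$.

\begin{lemma}\label{flux}
Let $g$ be stationary, let $x=x_n\in S$ and fix $t>0$. Put $r=e^{-t/\alpha}$, $B^-=B_{\alpha r}(x)$, $B^+=B_{r/\alpha}(x)$ and $Z=B^+\setminus B^-$. If
\[
|g|(Z)+\iint_{Z\times Z,\ \zeta\neq\eta}K\,d|g|\,d|g|\to0,\qquad\text{then}\qquad g(B^-)\int_{S\setminus B^+}K(x,\cdot)\,dg\to0 .
\]
\end{lemma}

\begin{proof}
After a rotation, $x$ is fixed. Choose a contact field $X_0$ equal to $X^x$ near $x$ and to zero near $-x$. Let $X=\tau_*X_0$, where $\tau$ is the element of the flow of $X^x$ with $\tau(0)=(1-r^2)x$. By \eqref{cov},
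\[
\varrho(\tau^{-1}\zeta,x)\leq2\varrho(\zeta,x)/r,\qquad\varrho(\tau^{-1}\zeta,-x)\leq2r/\varrho(\zeta,x).
\]
Now $b_X(\zeta,\eta)=b_{X_0}(\tau^{-1}\zeta,\tau^{-1}\eta)$ is uniformly bounded. For a fixed $C$, it vanishes when both points lie in $B_{r/C}(x)$ or both lie outside $B_{Cr}(x)$. On $B^-\times(S\setminus B^+)$ it tends uniformly to $b_{X_0}(x,-x)=\dv X^x(x)/Q\neq0$, and there $K(\zeta,\eta)=K(x,\eta)+o(1)$ is bounded.

If exactly one of $\zeta,\eta$ lies in $Z$ and $b_X(\zeta,\eta)\neq0$, then $\varrho(\zeta,\eta)\gtrsim r$, so $K\lesssim e^{2t}$. By assumption, these pairs and those in $Z\times Z$ contribute $o(1)$ to $\Poh_X(g)$. The claim now follows from $\Poh_X(g)=0$.
\end{proof}

\begin{lemma}\label{tree}
There is no stationary sequence $g=\gamma_1+\dots+\gamma_m+h$ with the following properties:
\begin{itemize}
\item $h$ is a function tending to zero uniformly;
\item the $\gamma_i$ have bounded total variation and are carried by balls $B_r(x_i)$ with $r^\alpha\to0$;
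\item $\gamma_i(S)\to q_i$, and at least two of the $q_i$ are non-zero;
\item $K(x_i,x_j)$ is bounded whenever $i\neq j$ and $q_iq_j\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K_{ij}=\lim K(x_i,x_j)\in[1,\infty]$, with $K_{ii}=\infty$. Since $2^\alpha\to1$, the triangle inequality gives $K_{ij}\geq\min(K_{il},K_{lj})$. It also gives $K(x_i,\cdot)\to K_{ij}$ uniformly on $B_r(x_j)$. If $t>0$ and $e^{2t}$ differs from all the $K_{ij}$, Lemma \ref{flux} applies at $x_i$ and yields
\begin{equation}\label{prod}
\Big(\sum_{j:\,K_{ij}>e^{2t}}q_j\Big)\Big(\sum_{j:\,K_{ij}<e^{2t}}K_{ij}q_j\Big)=0 .
\end{equation}
Discard the indices with $q_j=0$. Taking $t$ large, we get $\sum_{j\neq i}K_{ij}q_j=0$ for every $i$.

Let $K_{12}$ be the largest of the $K_{ij}$ with $i\neq j$, and let $J=\{j:K_{1j}\geq K_{12}\}$. Then $K_{ij}=K_{12}$ for $i\neq j$ in $J$, and $K_{il}=K_{1l}$ for $i\in J$ and $l\notin J$. Writing $q_J=\sum_{j\in J}q_j$ and $y=\sum_{l\notin J}K_{1l}q_l$, we obtain
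\[
K_{12}(q_J-q_i)+y=0\qquad\text{for all }i\in J .
\]
So the $q_i$ with $i\in J$ are equal, and both $q_J$ and $y$ are non-zero. In particular some index lies outside $J$, whence $K_{12}>1$. But \eqref{prod}, with $i=1$ and $e^{2t}$ slightly below $K_{12}$, says that $q_Jy=0$.
\end{proof}

\noindent
We next need a pointwise bound, in the spirit of \cite{DHR}, that is uniform in the order. For a solution $u$ let $\m=|u|^{p+1}\mu$. This measure and the quotients $|u|/U_a$ do not depend on the frame.

\begin{lemma}\label{point}
Let $u$ be a sequence of non-zero solutions with $\alpha\to0$ and $\m(S)\leq\Lambda$. Along a subsequence, there are a constant $M$ and centres $a_1,\dots,a_m$ such that
\[
|u|\leq M\max_iU_{a_i},\qquad\e\to0,\qquad\liminf\m(\Omega_i)>0\quad\text{for each }i .
\]
\end{lemma}

\begin{proof}
We have $\int_{B_r(x)}K(x,\cdot)\leq Cr^{2k}$, and the norm of $K(x,\cdot)$ in $L^{p+1}(S\setminus B_r(x))$ is at most $Cr^{-\alpha}$. We use H\"older's inequality outside $B_r(x)$ and optimize in $r$. For every set $Y$ this gives
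\begin{equation}\label{interp}
\int_YK(x,\cdot)|u|^p\leq C\,\m(Y)^{\frac{p-1}{p+1}}\sup_Y|u|,\qquad C=C(N).
\end{equation}

Start with $a_1=0$. Suppose that $l$ centres have been chosen, put $\rho=\max_jU_{a_j}$, and suppose that $M=\max|u|/\rho$ tends to infinity. Let $Y=\{|u|>\sqrt M\rho\}$. We have $|u|\leq\sum_jG(\one_{\Omega_j}|u|^p)$. By \eqref{interp} in each frame, the complement of $Y$ contributes $O(\sqrt M\rho)$ to this sum. So there is $j$ such that, in frame $j$ and at some point $x$,
\[
\int_{Y\cap\Omega_j}K(x,\cdot)|u|^p\geq\frac M{2l}.
\]
Define $r$ by $Cr^{-\alpha}\Lambda=M/(4l)$. Then at least $M/(4l)$ of this integral comes from the set $Y_l=Y\cap\Omega_j\cap B_r(x)$, on which $|u|\leq M$. By \eqref{interp}, $\m(Y_l)\geq1/(8Cl)$ for large $n$.

We take $a_{l+1}=(1-r^2)x$ in frame $j$. Then $U_{a_{l+1}}\geq(2r)^{-\alpha}$ on $B_r(x)$, so $|u|/U_{a_{l+1}}$ stays bounded on $Y_l$. Hence $Y_l$ is disjoint, for large $n$, from the sets produced at later steps. Since $\sum1/l$ diverges and $\m(S)\leq\Lambda$, the process stops, and then $M$ is bounded.

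Now take the least number $m\ge1$ of centres for which $M$ is bounded along some subsequence. Since $U_a\leq e^{\alpha d(a,b)}U_b$, minimality forces $\e\to0$. Suppose that $\m(\Omega_i)\to0$. Then $m\geq2$, because $\m(S)\geq1$. Let $M'<\infty$ be the constant obtained when $a_i$ is omitted. We apply \eqref{interp} in the remaining frames, treating $\Omega_i$ and its complement separately. This gives $M'\leq Cm\Lambda M+o(1)M'$. So $M'$ is bounded, against minimality.
\end{proof}

\begin{lemma}\label{sign}
Along the subsequence of Lemma \ref{point}, $u$ has constant sign for large $n$.
\end{lemma}

\begin{proof}
Let $g=f(u)$. By Lemma \ref{poh}, it is stationary in every frame. By \eqref{sob}, $\int|g|\,G|g|\leq\Lambda^2$.

\emph{Step 1: one centre.} We work in frame $i$, and put $u_i=G(\one_{\Omega_i}g)$ and $q_i^*=\lim\int g$. Fix $t_*>0$ with $e^{t_*}>M$. We claim that for any points $x=x_n$,
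\begin{equation}\label{harn}
\text{every limit point of }u_i(x)\text{ lies between }q_i^*\text{ and }e^{2t_*}q_i^* .
\end{equation}
Let $s:S\to[0,t_*]$ be the function $\frac12\log K(x,\cdot)$, truncated at $0$ and at $t_*$. We may assume that the images under $s$ of the measures $g$ and $(1+G|g|)|g|$ converge weakly. Call the first limit $\gamma$. If $t\in(0,t_*)$ is not an atom of the second limit, Lemma \ref{flux} gives
\[
\gamma((t,t_*])\int_{[0,t]}e^{2s}\,d\gamma(s)=0 .
\]
The Lipschitz function $y(t)=\int e^{2\min(s,t)}d\gamma(s)$ has derivative $2e^{2t}\gamma((t,t_*])$ almost everywhere. So $y'=0$ or $y'=2y$ at almost every $t$. Therefore $y(t_*)$ lies between $y(0)=q_i^*$ and $e^{2t_*}q_i^*$.

On the other hand, $y(t_*)=\lim\int\min(K(x,\cdot),e^{2t_*})\,g$. By \eqref{Ub}, and because $|u|\leq M$ on $\Omega_i$,
\begin{equation}\label{tails}
\int_{S\setminus\Omega_i}|g|\leq\Lambda\,\mu(S\setminus\Omega_i)^{\frac1{p+1}}\lesssim\e^{1/2},\qquad\int_{\Omega_i\cap\{K(x,\cdot)>e^{2t_*}\}}K(x,\cdot)|g|\lesssim M^pe^{-(p-1)t_*}.
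\end{equation}
Both bounds tend to zero. Hence $u_i(x)\to y(t_*)$, which proves \eqref{harn}.

Since $\m(\Omega_i)=\int u_ig\leq\Lambda\|u_i\|_\infty$, we have $q_i^*\neq0$. So $u_i$ has constant sign and is bounded away from zero. If $m=1$, then $u=u_1$ and we are done.

\emph{Step 2: several centres.} Suppose $m\geq2$, and let $a_1,a_2$ be a closest pair. Move their midpoint to the origin, and put $x_i=a_i/|a_i|$ and $t_i=e^{-\alpha d(0,a_i)}$. Then $t_i\leq\e^{1/2}$, with equality for $i=1,2$.

In frame $i$, the present origin becomes a point $b$, and $\int_{\Omega_i}g$ becomes $\int_{\Omega_i}U_b\,g$. By \eqref{Ub}, $U_b/t_i\leq4^\alpha K(b/|b|,\cdot)$. The ratio of the two sides tends to $1$ uniformly on the set where $K(b/|b|,\cdot)\leq e^{2t_*}$. So \eqref{interp} and \eqref{tails} give, in the present frame,
\[
\int_{\Omega_i}|g|\lesssim t_i,\qquad\int_{\Omega_i}g=t_i\big(u_i(b/|b|)+o(1)\big).
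\]
By Step 1, $q_i=\lim\e^{-1/2}\int_{\Omega_i}g$ is non-zero exactly when $t_i\simeq\e^{1/2}$. In particular $q_1q_2\neq0$. If $i\ne j$ and $q_iq_j\neq0$, then \eqref{cosh} gives $|1-a_i\cdot\bar a_j|^\alpha\simeq t_it_j/\e_{ij}\gtrsim1$. Since $(1-|a_l|)^\alpha\to0$ for all $l$, it follows that $K(x_i,x_j)$ is bounded.

Finally, on the part of $\Omega_i$ outside the ball $\{K(x_i,\cdot)>\e^{-1/4}\}$, we have
\[
|g|\leq(4^\alpha M\e^{1/4})^p=o(\e^{1/2}).
\]
Thus $\e^{-1/2}g$ has all the properties listed in Lemma \ref{tree}, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part i) follows from Lemmas \ref{point} and \ref{sign}, by contradiction.

Next, for $\alpha$ small there is no balanced measure with at most $\Lambda$ atoms. Suppose there were such measures with $\alpha\to0$, labelled so that $|q_1q_2|K(x_1,x_2)$ is the largest of the products $|q_iq_j|K(x_i,x_j)$. The substitution $(x_i,q_i)\mapsto(\tau x_i,U_a(x_i)q_i)$, where $\tau(a)=0$, preserves these products. It also preserves the identities $\Poh_X=0$, which hold by \eqref{atoms}. Using it and a constant factor, we arrange that $x_2=-x_1$ and $|q_1|=|q_2|=1$. Since $K\geq2^{-\alpha}=K(x_1,x_2)$, we get $|q_i|\leq1$ and $|q_iq_j|K(x_i,x_j)\leq1$. This contradicts Lemma \ref{tree}.

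Now fix $k$ so close to $Q/2$ that both conclusions hold. Let $u_n$ satisfy \eqref{dec} with $c\leq\Lambda C_E$. Then $\nu\leq\Lambda$, and each profile has constant sign. By Lemmas \ref{comp} and \ref{bal}, there is $M$ such that $\e_n^M\leq\Gamma_n$ for large $n$. Lemma \ref{loj} then gives some $\theta>0$ with
\begin{equation}\label{rate}
\mathcal D(u_n)+|E(u_n)-c|\lesssim\Gamma_n^\theta .
\end{equation}

The functions in ii) form a bounded set, since $\frac{p-1}2\|u\|^2\leq(p+1)E(u)+\Gamma(u)\|u\|$. So $\mathcal D$ is bounded on them. If ii) failed, there would be such functions with $\mathcal D(u_n)>n\Gamma_n^{1/n}$. Then $\Gamma_n\to0$, and a subsequence would contradict \eqref{rate}.

Finally, \eqref{rate} applied to sequences of solutions shows that there are finitely many critical values in $[0,\Lambda C_E]$. Together with \eqref{dec}, this proves iii).
\end{proof}

\begin{remark}\label{crit}
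For every $k$, the same proof gives \eqref{rate} whenever each profile has constant sign and no balanced measure has the signs of a subfamily of the profiles. The second condition always holds if at most one profile is negative.

Balanced measures do exist for some orders. Put charges $+1$ at the $m$-th roots of unity in the first coordinate and $-1$ at those in the second. By symmetry, this measure is balanced if $\sum_{j=1}^{m-1}|1-e^{2\pi ij/m}|^{-\alpha}=m$. The sum equals $m-1$ at $\alpha=0$ and $(m^2-1)/12$ at $\alpha=2$, so there is a root $\alpha\in(0,2)$ for every $m\geq13$.
\end{remark}

\section{Existence of slowly converging sequences}

The order is again fixed and arbitrary. We apply Lemma \ref{red} with $V_i=s_i\in\{\pm1\}$ and $\xi=0$, so that $v_i^0=s_i$ and $F_i^0=0$. We identify the linear function $F_i$ with the vector $\mathbf F_i=s_i\int F_i(\zeta)\,\zeta\in\C^{N+1}$. By symmetry,
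\[
p\int U_a(\zeta)\,\zeta=\Phi(d(0,a))\,a/|a|
\]
for a real function $\Phi$. Let $\kappa=2^\alpha/c_0$. By \eqref{far}, both $\Phi(d(0,a))$ and $\int U_a$ are asymptotic to $\kappa e^{-\alpha d(0,a)}$.

\begin{lemma}\label{exp}
Let $\Sigma=\sum_{i<j}s_is_j\e_{ij}$ and $W=\sum s_iU_{a_i}$. As $\e\to0$,
\begin{gather}
\mathbf F_i=\sum_{j\neq i}s_is_j\Phi(d_{ij})\,e_{ij}+O\Big(\sum_{j\neq i}\e_{ij}(\bar\e_i+\bar\e_j)^\sigma\Big),\label{force}\\
E(w)=\nu C_E-\kappa\Sigma+o(\e),\qquad\int W\,dE(W)=-2p\kappa\Sigma+o(\e).\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
Since $f$ is smooth near $\pm1$,
\[
\Big|R_i-p\sum_{j\neq i}s_jU_{ij}\Big|\lesssim\psi_i^2+\sum_{j\neq i}\Big[(\|\psi_i\|_\infty+\|\psi_j\|_\infty)U_{ij}+\min(U_{ij},U_{ij}^2)\Big].
\]
The minimum is at most $U_{ij}^{1+\sigma}$. Its integral is $O(\e_{ij}^{1+\sigma})$ by \eqref{Ub}, because $2\alpha(1+\sigma)<Q$. Lemma \ref{red} bounds the other terms, and \eqref{force} follows. The same bounds give
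\[
\int\chi_i|v_i+h_i|^{p+1}=1+(p+1)s_i\int(\psi_i+h_i)+o(\e).
\]
Next, $\|\psi_i\|^2=o(\e)$. Also $\int h_iA\psi_i=o(\e)$, since $A\psi_i$ is bounded and tends to zero in $L^1$, while $h_i/\e$ is uniformly integrable. Hence
\[
\int(v_i+h_i)Av_i=1+s_i\int(2\psi_i+h_i)+o(\e).
\]
We insert these expansions in \eqref{en} and use $\sum s_i\int h_i=2\kappa\Sigma+o(\e)$. This gives the first formula in \eqref{energy}. The second follows from the same expansions with all the $\psi_i$ replaced by zero.
\end{proof}

\begin{lemma}\label{opt}
There are positive (PS) sequences at level $2C_E$, with standard profiles, for which $\Gamma\simeq\e\simeq|E-2C_E|$. If $Q\geq6k$, their distance from the sums of two positive standard bubbles is at least a constant times $\omega(\Gamma)$.
\end{lemma}

\begin{proof}
Take $w$ with $\nu=2$, $s_1=s_2=1$ and $\e\to0$. It is positive, and the first claim follows from \eqref{dEw}, Lemma \ref{exp} and Theorem \ref{T1} iii).

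Suppose that $W=U_{b_1}+U_{b_2}$ and $\|w-W\|\to0$. Taking weak limits in the two frames, we find $d(a_i,b_i)\to0$ after relabelling. Since $(1+t)^p-1-t^p\geq(p-1)\min(1,t)$ for $t\ge0$, estimate \eqref{om} gives $\Gamma(W)\gtrsim\omega(\e)$. For $Q\geq6k$ we have $\Gamma(w)=o(\omega(\e))$, so $\|w-W\|\gtrsim\Gamma(W)-\Gamma(w)\gtrsim\omega(\e)$.
\end{proof}

\noindent
For $Q<6k$, the constants $1+1/n$ already show that the linear rate is optimal.

The last construction rests on the following observation. Place two bubbles of one sign and one of the opposite sign at the vertices of a large equilateral triangle. By \eqref{force}, the forces on the first two cancel to leading order, while the force on the third does not. So an unwanted force can be exchanged for two much smaller ones, and this can be repeated.

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: the configuration.} Let $\delta\to0$ and $\delta_g=\delta^{\beta^g}$ for $g\geq-1$. Since $\beta=1+\sigma/2$, we have $\beta^2<\beta+\sigma$, and so
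\begin{equation}\label{gain}
\delta_{g-1}\delta_{g-2}^\sigma=o(\delta_g)\qquad(g\geq1).
\end{equation}
Let $\mathbf e_1,\mathbf e_2$ be the first two coordinate vectors, and let $\mathcal B=\{x\in\C^{N+1}:|x-\mathbf e_2|\leq\frac14\}$. For $x\in\mathcal B\cup\{-\mathbf e_2\}$, let $x^\perp$ be the normalized projection of $\mathbf e_1$ onto the Hermitian complement of $x$. Define
\[
b_\pm(x,g)=\tanh\ell\,\Big(\cos\vartheta\,\frac x{|x|}\pm\sin\vartheta\,x^\perp\Big),\qquad e^{-\alpha\ell}=|x|\delta_g,\qquad\sin\vartheta=\frac1{2\cosh(\ell/2)} .
\]
By \eqref{cosh}, the points $0,b_+,b_-$ form an equilateral triangle of side $\ell$.

Generation $0$ consists of one positive bubble. Each bubble $i$ of generation $g<m$ has a parameter $x_i\in\mathcal B$ and four children, whose sign is opposite to its own. In frame $i$, they form two pairs of twins, centred at $b_\pm(x_i,g)$ and $b_\pm(-\mathbf e_2,g)$. We choose the frame of each child so that its parent lies in the direction $\mathbf e_1$. This can be done continuously in the parameters, because they range over a contractible set. Altogether there are $\nu=\frac13(4^{m+1}-1)$ bubbles.

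Consider the graph formed by the sides of the triangles, and a shortest path $z_0,\dots,z_l$ in it. Consecutive edges belong to different triangles, so at $z_j$ the directions of $z_{j-1}$ and $z_{j+1}$ differ by at least $\frac12$. We claim that
\[
d(z_0,z_{j+1})=d(z_0,z_j)+d(z_j,z_{j+1})+O(1).
\]
For $j=1$ this follows from \eqref{angle}. If it holds for $j-1$, then \eqref{angle} shows that at $z_j$ the directions of $z_0$ and $z_{j-1}$ differ by $o(1)$. A second use of \eqref{angle} gives the claim for $j$. Thus, up to $O(1)$, the $d_{ij}$ are the distances in the metric tree obtained by replacing each triangle by a tripod. This tree has degree at most three, and the lengths of its edges diverge.

\emph{Step 2: cancelling the forces.} Let $i$ belong to generation $g\geq1$. In \eqref{force}, its parent and its twin have opposite signs and the same distance from $a_i$. By \eqref{angle}, together they contribute $O(\delta_{g-1}^{1+1/(2\alpha)})$. By Step 1, the bubbles not adjacent to $i$ contribute $O(\delta_{g-1}\delta_{g-2})$, and the error term is $O(\delta_{g-1}\delta_{g-2}^\sigma)$. Since $\sigma\leq\min(1,1/(2\alpha))$, all these terms are $o(\delta_g)$ by \eqref{gain}. For $g=0$, likewise, everything except the contribution of the children is $o(\delta)$. Hence, uniformly in the parameters,
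\[
\mathbf F_i=-2\kappa\delta_g\big(x_i-\mathbf e_2+o(1)\big)\quad\text{if }g<m,\qquad\mathbf F_i=o(\delta_m)\quad\text{if }g=m .
\]
The continuous map $(x_i)\mapsto(x_i+\mathbf F_i/(2\kappa\delta_g))$ sends the parameter set into itself. At a fixed point, $\mathbf F_i=0$ in all generations but the last, and $x_i\to\mathbf e_2$.

The two triangles at the root give $\Sigma=-(2+o(1))\delta$, and $\e\sim\delta$. By \eqref{dEw} and \eqref{energy}, the functions $u=w$ satisfy
\begin{equation}\label{slow}
\Gamma(u)=o(\delta^{\beta^m}),\qquad E(u)=\nu C_E+(2\kappa+o(1))\delta .
\end{equation}

\emph{Step 3: the nearby sums of solutions.} Let $W_j$ be solutions as in the statement, which we may take non-zero. It is enough to argue along subsequences. There are at most $\nu$ of them, and each is a (PS) sequence, to which we apply \eqref{dec}. Since $\sum E(W_j)\to\nu C_E$, this produces at most $\nu$ profiles in all.

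In frame $i$ we have $u\rightharpoonup s_i$, so one of these profiles has its centre at bounded distance from $a_i$. By counting, there is exactly one for each $i$, and the corresponding term equals $s_iU_{a_i}+o(1)$. Therefore
\[
W_j=\sum_{i\in I_j}s_iU_{a_i}+o(1)
\]
for a partition $(I_j)$ of the bubbles.

Suppose that some $I_j$ has more than one element. Since $\Gamma(W_j)=0$, Lemmas \ref{comp} and \ref{bal} give a balanced measure. Hence there are four centres whose six mutual distances agree up to $O(1)$. In the tree of Step 1, the medians of their triples are then at bounded distance from each other and far from the four centres. These medians are vertices, so they coincide and give a vertex of degree at least four. This is impossible.

So each $I_j$ is a singleton. By Theorem \ref{T1}, applied to each $W_j$, we have $W:=\sum W_j=\sum s_iU_{b_i}$ with $d(a_i,b_i)\to0$. In particular $\sum E(W_j)=\nu C_E$, and the energy error is comparable to $\delta$. By \eqref{energy}, $\Gamma(W)\gtrsim\delta$, so that
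\[
\|u-W\|\gtrsim\Gamma(W)-\Gamma(u)\gtrsim\delta .
\]
Since $\Gamma(u)^{\beta^{-m}}=o(\delta)$ by \eqref{slow}, the theorem follows.
\end{proof}

\appendix
\section{Appendix}

This appendix collects the facts about $G$ and about analytic functions used above.

\medskip\noindent\emph{Mapping properties.} The operator $G$ maps $L^s$ to $L^q$ when $1<s<q<\infty$ and $\frac1q\geq\frac1s-\frac{2k}Q$; see \cite{FS}. By H\"older's inequality, it maps $L^s$ to $C(S)$ when $s>\frac Q{2k}$. Since $H^k\subset L^2$ is compact, $L_i:H^k\to H^{-k}$ is a symmetric Fredholm operator. Starting from $L^2$, we iterate the identity
\[
\phi=G\big(f'(V_i)\phi+h-\Pi_ih\big),\qquad\phi=L_i^{-1}h .
\]
This shows that $L_i^{-1}$ maps $L^{1/\sigma}$ to $C(S)$, and in the same way that $\Ker_i\subset C(S)$. The bound on $L^1$ follows by duality.

\medskip\noindent\emph{Boundedness.} We use the argument of Brezis and Kato. Let $u$ be a solution and let $p+1<q<\infty$. For $M$ large, $v\mapsto G(\one_{\{|u|>M\}}|u|^{p-1}v)$ is a contraction on $L^{p+1}$ and on $L^q$. The function $u$ differs from its image by a bounded function. Hence $u\in L^q$ for every $q<\infty$, and then $u\in C(S)$.

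\medskip\noindent\emph{Lipschitz bounds.} These refer to the Euclidean distance. Suppose that $w=Gg$, with $|g|\leq C_1$ and
\[
|g\circ R-g|\leq C_1\big(|w\circ R-w|+|R-\mathrm{Id}|\big)\quad\text{for all unitary }R .
\]
Split $c_0K$ into two unitarily invariant kernels, one smooth and the other of $L^1$ norm at most $1/(2C_1)$. This gives
\[
\|w\circ R-w\|_\infty\leq\tfrac12\|w\circ R-w\|_\infty+C|R-\mathrm{Id}| .
\]
So $w$ and $g$ are Lipschitz, with constants depending only on $C_1$, $N$ and $k$. This applies whenever $w$ is bounded and $Aw-f(w)$ is Lipschitz. If $V_i$ has constant sign, then $f'(V_i)$ is Lipschitz, so it also applies to the elements of $\Ker_i$, and then to $v_i^0$.

\medskip\noindent\emph{The modulus $\omega$.} For small $\e=e^{-\alpha d(0,a)}$,
\begin{equation}\label{om}
\|\min(1,U_a)\|_*\simeq\omega(\e).
\end{equation}
Indeed, let $x=a/|a|$ and $t_0=\e^{1/(2\alpha)}$. Then
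\[
\min(1,U_a)\simeq\e\,(t_0+\varrho(x,\cdot))^{-2\alpha}\simeq\e\sum_tt^{-2\alpha}\one_{B_t(x)},
\]
where $t$ runs over the dyadic numbers in $[t_0,2]$. For $s\leq t$, the integral of $K$ over $B_s(x)\times B_t(x)$ is comparable to $s^Qt^{2k}$. The square of the norm is therefore comparable to
\[
\e^2\sum_{s\leq t}s^{2k}t^{2k-2\alpha}\simeq\e^2\sum_tt^{6k-Q}\simeq\omega(\e)^2 .
\]

\begin{theorem}[\cite{Lo}]
Let $\varphi$ be real analytic near a critical point $0\in\mathbb R^l$. There are $C>0$ and $\theta\in(0,1]$ such that, for $\xi$ near $0$,
\begin{equation}\label{L}
|\varphi(\xi)-\varphi(0)|\leq C|\nabla\varphi(\xi)|,\qquad\operatorname{dist}(\xi,\{\nabla\varphi=0\})\leq C|\nabla\varphi(\xi)|^\theta .
\end{equation}
\end{theorem}

\end{document}
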